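\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[Log-concavity of $p(n,k)$]{Log-concavity and Tur\'an inequalities in the Auluck--Chowla--Gupta problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A17; Secondary 11P82, 05A20, 26C10}
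\keywords{integer partitions, log-concavity, unimodality, Jensen polynomials, saddle-point method}

\begin{document}

\begin{abstract}
Padhi recently proved that the numbers $p(n,k)$ of partitions of $n$ into $k$ parts are unimodal in $k$ for every $n$.
We show that for $n\ge2000$ they are strictly log-concave with exactly thirteen exceptions:
$p(n,k)^2>p(n,k-1)p(n,k+1)$ unless $n-k\in\{1,3,\dots,25\}$. The proof reduces the inequality to the sign of one
integral, and its constants can be checked on a calculator. We also show that log-concavity is the last Tur\'an inequality to
hold along the row. For each $d\ge3$ and large $n$, the inequality of degree $d$ fails on an interval of length of order
$\sqrt n\log n$. We locate both ends of this interval to within $o(\sqrt n)$, and prove that outside it the inequality holds,
apart from a bounded number of final terms.
\end{abstract}

\maketitle

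%======================================================================
\section{Introduction}
%======================================================================

Write $p(n,k)$ for the number of partitions of $n$ with exactly $k$ parts, and call $p(n,1),\dots,p(n,n)$ the $n$-th \emph{row}.
A positive sequence $(a_k)$ is \emph{strictly log-concave at $k$} if $a_k^2>a_{k-1}a_{k+1}$. Padhi~\cite{Padhi} proved that every row
is unimodal, which says that the ratios $p(n,k+1)/p(n,k)$ cross the level $1$ at most once. We prove that these ratios decrease
strictly until the last few terms.

\begin{maintheorem}
Let $n\ge2000$ and $2\le k\le n-1$. Then
\begin{equation}\label{eq:LC}
  p(n,k)^2>p(n,k-1)\,p(n,k+1),
\end{equation}
except when $n-k\in\{1,3,5,\dots,25\}$. In those thirteen cases the opposite strict inequality holds.
\end{maintheorem}

Unimodality for $n\ge2000$ follows at once (Section~\ref{sec:assembly}). The rows with $n\le2000$ had been checked for
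unimodality by 2003~\cite{Can03}, so we also obtain a new proof of Padhi's theorem.

Log-concavity is the first in a hierarchy of conditions. A real polynomial is \emph{hyperbolic} if all its zeros are real, and the
\emph{Tur\'an inequality of degree $d$} asks that the Jensen polynomial
\[
  \mathcal J^d_{n,k}(Z):=\sum_{j=0}^d\binom dj\,p(n,k+j)\,Z^j
\]
be hyperbolic. Degree $2$ is log-concavity. Our second result describes all higher degrees, and needs three constants for each $d\ge3$.
\begin{itemize}
\item Define $P_d$ by $\sum_dP_d(Y;w)\tau^d/d!=\exp\bigl(Y\tau-w(e^\tau-1)\bigr)$. Let $w_d$ be the least $w>0$ for which
  $P_d(\,\cdot\,;w)$ is hyperbolic. It exists by Lemma~\ref{lem:P}, and $w_3=1/4$.
\item Define the Hermite polynomials by $\sum_d\He_d(Y)\tau^d/d!=\exp(Y\tau-\tau^2/2)$. Let $h_d$ be the least value of $\He_d$ at a
  local maximum. Thus $h_3=2$ and $h_4=3$.
\item Let $M_d\ge d$ be the least integer such that $\sum_j\binom djp(m-j)Z^j$ is hyperbolic for all $m\ge M_d$, where $p(m)$ is the
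  partition function. It exists by~\cite{GORZ}, and $M_3\le97$ by~\cite{CJW}.
\end{itemize}
Put $\beta:=\sqrt{6n}/\pi$ and
\[
  k_d^-:=\beta\log\frac{\beta}{w_d},\qquad k_d^+:=\beta\log\frac{\beta}{h_d}+\frac d2\,\beta\log\frac{\pi^2\beta}{3}.
\]

\begin{theorem}[Higher Tur\'an inequalities]\label{thm:turan}
Fix $d\ge3$ and $\varepsilon>0$. For all sufficiently large $n$ and all $1\le k\le n-M_d$:
\begin{enumerate}
\item[(i)] $\mathcal J^d_{n,k}$ is hyperbolic if $k\le k_d^--\varepsilon\beta$ or $k\ge k_d^++\varepsilon\beta$;
\item[(ii)] $\mathcal J^d_{n,k}$ is not hyperbolic if $k_d^-+\varepsilon\beta\le k\le k_d^+-\varepsilon\beta$.
\end{enumerate}
\end{theorem}

So the Main Theorem has no analogue in any higher degree. The failure affects a substantial part of the row: by the limit law of
Erd\H{o}s and Lehner~\cite{EL41}, the proportion of partitions of $n$ whose number of parts lies in $[k_3^-,k_3^+]$ tends to
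$1-e^{-1/4}$.

\subsection*{History}
Auluck, Chowla and Gupta~\cite{ACG42} conjectured unimodality in 1942, and Szekeres~\cite{Sz53} established it beyond an unspecified
threshold. Padhi's proof for all $n$ combines a saddle-point analysis for $n\ge10^5$, certified in ball arithmetic, with an exhaustive
computation for $n\le2\cdot10^5$. He notes that log-concavity fails at the end of each row, and does not pursue it. We know of no earlier
proof of~\eqref{eq:LC} along the whole row, even for large $n$.

The second half of a row is the partition function read backwards, and there much is known. Nicolas~\cite{Nic78} and DeSalvo and
Pak~\cite{DP15} proved that $p(m)$ is strictly log-concave for $m\ge26$. Chen, Jia and Wang~\cite{CJW} proved the cubic Tur\'an
inequality. Griffin, Ono, Rolen and Zagier~\cite{GORZ} treated every degree by showing that the rescaled Jensen polynomials tend to
Hermite polynomials; see~\cite{BBR} for a recent extension. We use their idea of passing to a limit polynomial, but in our setting three
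further kinds of limit occur. Analogues of the Main Theorem for the rank and the crank were recently proved by Mao, Shi and
Zhu~\cite{MSZ}, who work with alternating sums of values of $p(m)$.

\subsection*{Why second differences}
Near the mode, $\log(p(n,k+1)/p(n,k))$ is a difference of two nearly equal terms, which is why \cite{Padhi} needs a second-order
expansion. In the second difference of $\log p(n,k)$ the leading contributions have the same sign. The stronger statement therefore
needs less precision, and the mode plays no special role.

\subsection*{Strategy}
Put $m=n-k$. We divide the row into the regions
\[
  D:\ 2\le k\le24,\qquad C:\ 25\le k\le m+1,\qquad E:\ k\ge m+2 .
\]
On $D$ we trap $p(n,k)$ between two polynomials, and on $E$ we quote the log-concavity of $p(m)$. On $C$ we find a number $\lambda$ with
\[
  p(n,k-1)-2\lambda\,p(n,k)+\lambda^2p(n,k+1)<0,
\]
so that this quadratic has positive discriminant. The left side is bounded above by a single Cauchy integral, whose integrand has
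constant sign near the saddle point.

Some ingredients are borrowed. The probabilistic model is standard~\cite{Fri93} and is the one used in~\cite{Padhi}. Our minor-arc
estimate sharpens \cite[Lemma~4.4(b)]{Padhi} and follows its proof. Zheng~\cite[Appendix~A]{Zheng} also deduces log-concavity, for regular
partitions, from the positivity of a Fourier integral with weight $1-\cos\varphi$. Here the three terms come from three different
generating functions, and Proposition~\ref{prop:red} is what brings them to that form.

\subsection*{Numerical input}
No computer calculation is used in this paper beyond those in the results we cite. Each decimal constant comes from evaluating an
elementary function, a Gaussian integral or a rapidly convergent series at a stated point. We do not settle~\eqref{eq:LC} for
$n<2000$; see Section~\ref{sec:open}.

\subsection*{Organisation}
Section~\ref{sec:rep} reduces~\eqref{eq:LC} to the positivity of an integral. Sections~\ref{sec:chi} and~\ref{sec:ingr} bound its
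ingredients, and Section~\ref{sec:A} proves that it is positive on $C$. Section~\ref{sec:DE} deals with $D$ and $E$, and
Section~\ref{sec:assembly} completes the proof of the Main Theorem. Theorem~\ref{thm:turan} is proved in Section~\ref{sec:turan}.

\subsection*{Conventions}
We write $\zeta_2=\pi^2/6$, $\sinc u=(\sin u)/u$ and $u_+=\max(u,0)$. The coefficient of $z^M$ in $F$ is $[z^M]F$, and $\Delta$ is the
forward difference operator.

%======================================================================
\section{Notation and an exact reduction}\label{sec:rep}
%======================================================================

Throughout, $a_k=p(n,k)$, $m=n-k$ and $K=k+1$. Let
\[
  F_k(z):=\prod_{j\le k}(1-z^j)^{-1}=\sum_Mf_k(M)z^M,
\]
with $f_k(M)=0$ for $M<0$. Then $f_k$ is nondecreasing, and
\begin{equation}\label{eq:rec}
  a_k=f_k(m),\qquad f_k(M)=f_{k-1}(M)+f_k(M-k).
\end{equation}

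For an integer $J\ge1$ and $\theta>0$ put $x=e^{-\theta}$. Let $X$ be a random variable with $\Prob(X=M)=f_J(M)x^M/F_J(x)$, and put
\[
  \chi(\varphi):=\E\,e^{\ii\varphi(X-\E X)},\qquad B:=\Var X .
\]
Since $u/(e^u-1)$ decreases and has integral $\zeta_2$ over $(0,\infty)$,
\begin{equation}\label{eq:mean}
  \E X=\sum_{j\le J}\frac{j}{e^{j\theta}-1}\le\frac{\zeta_2}{\theta^2}.
\end{equation}
We also write $\nu:=K\theta$, $q:=e^{-\nu}$ and $\lambda:=(1-q)/x$.

For the Main Theorem we take $J=K$. Let $U,U'$ be independent of each other and of $X$, both with the law
\[
  \Prob(U=0)=\frac1{1+kq},\qquad \Prob(U=j)=\frac q{1+kq}\quad(1\le j\le k).
\]
We fix a solution $\theta>0$ of
\begin{equation}\label{eq:saddle}
  \E X+2\,\E U=m .
\end{equation}
One exists because the left side is continuous, tends to $\infty$ as $\theta\to0$, and tends to $0$ as $\theta\to\infty$.

\begin{proposition}[Reduction to one integral]\label{prop:red}
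Let $2\le k\le n-1$ and $V:=U+U'-2\,\E U$. If
\[
  \mathcal I:=B^{3/2}\int_0^\pi4\sin^2(\varphi/2)\,\re\bigl(\chi(\varphi)\,\E e^{\ii\varphi V}\bigr)\dd\varphi
\]
is positive, then $a_k^2>a_{k-1}a_{k+1}$.
\end{proposition}

\begin{proof}
Let $v(z)=(1-z^K)/z$, so that $v(x)=\lambda$. By~\eqref{eq:rec}, $[z^{m-1}]F_K=a_{k+1}$ and $[z^{m-1}]vF_K=a_k$. Moreover
\[
  [z^{m-1}]v^2F_K=f_k(m+1)-f_k(m-k)\ge f_k(m+1)-f_k(m+1-k)=a_{k-1}.
\]
Hence
\begin{equation}\label{eq:quad}
  a_{k-1}-2\lambda a_k+\lambda^2a_{k+1}\le[z^{m-1}](v-\lambda)^2F_K .
\end{equation}
On the circle $z=xe^{\ii\varphi}$ we have
\[
  v(z)-\lambda=\frac{e^{-\ii\varphi}-1}{x}\Bigl(1+q\sum_{j=1}^ke^{\ii j\varphi}\Bigr)
  =\frac{1+kq}{x}\,(e^{-\ii\varphi}-1)\,\E e^{\ii\varphi U},
\]
and $(e^{-\ii\varphi}-1)^2=-4\sin^2(\varphi/2)e^{-\ii\varphi}$. By Cauchy's formula the right side of~\eqref{eq:quad} is a positive
multiple of
\[
  -\int_{-\pi}^\pi4\sin^2(\varphi/2)\,\E e^{\ii\varphi(X+U+U'-m)}\dd\varphi,
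\]
which equals $-2B^{-3/2}\mathcal I$ by~\eqref{eq:saddle}. So the quadratic on the left of~\eqref{eq:quad} takes a negative value,
and its discriminant is positive.
\end{proof}

%======================================================================
\section{Uniform bounds for the characteristic function}\label{sec:chi}
%======================================================================

In this section $J$ and $\theta$ are arbitrary. Put $u_j=j\theta$ and
\[
  g(u):=\frac{(u/2)^2}{\sinh^2(u/2)},\qquad
  G(u):=\int_0^ug=2\zeta_2-\sum_{l\ge1}e^{-lu}\Bigl(u^2+\frac{2u}l+\frac2{l^2}\Bigr).
\]
The function $g$ is positive and decreasing, and $1-u^2/12\le g(u)\le1$. Define
\[
  N:=\theta^2B=\sum_{j\le J}g(u_j),\qquad A:=\frac1N\sum_{j\le J}u_j^2\,g(u_j),\qquad
  t:=\frac\varphi\theta,\qquad y:=\varphi\sqrt B=t\sqrt N .
\]

\begin{lemma}\label{lem:NA}
We have $G(J\theta)/\theta-1\le N\le\min\bigl(J,G(J\theta)/\theta\bigr)$. If $J\ge26$ then $A\le0.353(J\theta)^2$. If $\theta\le0.041$
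then $A\le8.1$.
\end{lemma}

\begin{proof}
The first claim compares a monotone sum with its integral. Next, $A$ is a mean of the increasing numbers $u_j^2$ with decreasing
weights. So it is at most their plain mean $\theta^2(J+1)(2J+1)/6$, which gives the second claim.

Finally, $A$ increases with $J$. The function $u^2g(u)$ is unimodal, has integral $24\zeta(4)<25.98$, and is at most $6$ because
$\sinh a\ge a+a^3/6\ge2a^2/\sqrt6$. Letting $J\to\infty$ gives $A\le(25.98+6\theta)/(2\zeta_2-\theta)<8.1$.
\end{proof}

\begin{lemma}\label{lem:psi}
We have $\chi=e^\psi$, where
\[
  \re\psi\ge-\frac{y^2}2,\qquad \Bigl|\psi+\frac{y^2}2\Bigr|\le\frac{2+A/6}{\sqrt N}\cdot\frac{|y|^3}6 .
\]
\end{lemma}

\begin{proof}
Expanding $\log F_J$ gives $\psi=\sum_{j\le J}\sum_{l\ge1}l^{-1}x^{jl}(e^{\ii jl\varphi}-1-\ii jl\varphi)$ and
$B=\sum_{j,l}j^2l\,x^{jl}$. The first bound follows from $1-\cos a\le a^2/2$. By Taylor's theorem
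$|\psi+y^2/2|\le\kappa|\varphi|^3/6$ with $\kappa=\sum_{j,l}j^3l^2x^{jl}$. Now $\theta^3\kappa=\sum_jg(u_j)\,u_j\coth(u_j/2)$ and
$u\coth(u/2)\le2+u^2/6$.
\end{proof}

For large $\varphi$ we use
\[
  L(u):=\log\coth\frac u2\ \ge\ \log\frac2u,\qquad
  s:=\frac1{2\sin(\varphi/2)},\qquad \Lambda(s):=\frac12\int_{s+1/2}^{J+1}L(\theta r)\dd r .
\]

\begin{lemma}\label{lem:mod}
Let $0<\varphi\le\pi$.
\begin{enumerate}
\item[(a)] $|\chi(\varphi)|\le(1+y^2/N)^{-\rho N/2}$, where $\rho=(1-At^2/24)_+^2$.
\item[(b)] If $s\le J$, then $|\chi(\varphi)|\le e^{-\Lambda(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
From the product for $F_J$,
\begin{equation}\label{eq:mod}
  -2\log|\chi(\varphi)|=\sum_{j\le J}\log\Bigl(1+\frac{\sin^2(j\varphi/2)}{\sinh^2(u_j/2)}\Bigr).
\end{equation}
Both parts use the inequality $\log(1+\alpha b)\ge\alpha\log(1+b)$, valid for $0\le\alpha\le1$ and $b\ge0$.

(a) Take $b=t^2$ and $\alpha=g(u_j)\sinc^2(tu_j/2)\ge g(u_j)(1-t^2u_j^2/24)_+^2$. The last factor is a convex function of $u_j^2$. By
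Jensen's inequality these values of $\alpha$ have sum at least $\rho N$.

(b) Take $\alpha=\sin^2(j\varphi/2)$. Then~\eqref{eq:mod} is at least $\sum_{j\le J}(1-\cos j\varphi)L(u_j)$. For every $I\ge1$,
\[
  \sum_{j\le I}(1-\cos j\varphi)=I+\tfrac12-s\sin\bigl((I+\tfrac12)\varphi\bigr)\ge(I+\tfrac12-s)_+ .
\]
The right side is the length of $[0,I]\cap[s-\frac12,\infty)$. As $L$ is positive and decreasing, partial summation shows
that~\eqref{eq:mod} is at least $\int_{s-1/2}^JL(\theta\lceil r\rceil)\dd r\ge2\Lambda(s)$.
\end{proof}

%======================================================================
\section{Ingredient bounds}\label{sec:ingr}
%======================================================================

In this section and the next, $n\ge2000$ and $25\le k\le m+1$. Thus $K\ge26$ and $m\ge1000$. We take $J=K$ and $\theta$ as
in~\eqref{eq:saddle}. Table~\ref{tab:cases} defines four cases according to the size of $\nu$, and in each case an angle $\varphi_1$ at
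which the minor arcs will begin. Put $y_1=\varphi_1\sqrt B$.

\begin{table}[ht]
\caption{The four cases.}\label{tab:cases}
\begin{tabular}{@{}cccccc@{}}
\toprule
Case & range of $\nu$ & $\theta\le$ & $N\ge$ & $A\le$ & $\varphi_1$\\
\midrule
I & $(0,1.2]$ & $0.030$ & $25$ & $0.51$ & $4.75/K$\\
II & $(1.2,2.5]$ & $0.030$ & $37$ & $2.21$ & $1.9\,\theta$\\
III & $(2.5,6]$ & $0.032$ & $65$ & $8.1$ & $\theta$\\
IV & $(6,\infty)$ & $0.041$ & $65$ & $8.1$ & $\theta$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:cases}
The bounds in Table~\ref{tab:cases} hold. Moreover, in every case,
\[
  \frac{2+A/6}{\sqrt N}\le0.42,\qquad A\,(\varphi_1/\theta)^2\le8.1,\qquad y_1\ge8,\qquad \Var U\le\frac B{16}.
\]
\end{lemma}

\begin{proof}
\emph{The saddle point.} Put $\alpha=kq/(1+kq)$. Then $2\,\E U=\alpha K\le\min(K,K^2q)$. By~\eqref{eq:mean} and~\eqref{eq:saddle},
\[
  2000\,\theta^2\le\theta^2n\le\zeta_2+2\nu\theta,\qquad 1000\,\theta^2\le\theta^2m\le\zeta_2+\nu^2e^{-\nu}.
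\]
The first inequality gives the stated bounds for $\theta$ when $\nu\le10$. The second gives $\theta\le0.041$ when $\nu\ge10$.

\emph{The quantities $N$ and $A$.} In Case~I, $N\ge\sum_{j\le26}\bigl(1-(0.03j)^2/12\bigr)>25$. The other entries follow from
Lemma~\ref{lem:NA} and the values
\[
  G(1.2)>1.15,\qquad 2.13<G(2.5)<2.14,\qquad G(6)>3.16,\qquad G(\infty)<3.29 .
\]
The first three displayed inequalities of the lemma can now be read off. In Case~I one uses $\varphi_1/\theta=4.75/\nu$ and
$A\le0.353\nu^2$.

\emph{The variance.} We have $\Var U\le K^2(\alpha/3-\alpha^2/4)\le\min(K^2/9,\,K^3q/3)$. If $\nu>6$, then
\[
  \frac{\Var U}B\le\frac{\nu^3e^{-\nu}}{3\theta N}\le\frac{72e^{-6}}{3.16-0.041}<0.058 .
\]
If $\nu\le6$, concavity of $G$ gives $N\ge KG(6)/6-1\ge0.48K$. Then $\Var U/B\le\nu\theta/4.32<0.045$.
\end{proof}

%======================================================================
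\section{Positivity of the integral}\label{sec:A}
%======================================================================

\begin{theorem}[Theorem A]\label{thm:A}
If $n\ge2000$ and $25\le k\le m+1$, then $\mathcal I\ge0.06$.
\end{theorem}

We cut the integral at $y=2.5$ and at $y=y_1$. On the second and third pieces we use only $|\E e^{\ii\varphi V}|\le1$. Since
$0.86-0.6-0.2=0.06$, Theorem~A follows from the next three lemmas.

\subsection{The central arc}
\begin{lemma}
The range $0\le y\le2.5$ contributes at least $0.86$ to $\mathcal I$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:psi} and~\ref{lem:cases} give $|\im\psi|\le0.07y^3$ and $\E V^2\le B/8$. Since $\E V=0$ and $\cos a\ge1-a^2/2$,
\[
  \re\bigl(\chi\,\E e^{\ii\varphi V}\bigr)=|\chi|\;\E\cos(\im\psi+\varphi V)\ge|\chi|\Bigl(1-\frac{y^2}{16}-0.00245\,y^6\Bigr).
\]
The bracket is positive for $y\le2.5$, so we may replace $|\chi|$ by its lower bound $e^{-y^2/2}$. Also $\varphi\le\theta/2$ here, so
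$4\sin^2(\varphi/2)\ge0.999\varphi^2$.

The integrals $I_j=\int_0^{2.5}y^je^{-y^2/2}\dd y$ satisfy $I_0=1.23774\ldots$ and $I_j=(j-1)I_{j-2}-2.5^{j-1}e^{-3.125}$. Hence
$I_2>1.127$, $I_4<2.70$ and $I_8<37.6$. The contribution is at least $0.999\,(I_2-I_4/16-0.00245\,I_8)>0.86$.
\end{proof}

\subsection{The intermediate arc}
\begin{lemma}
The range $2.5\le y\le y_1$ contributes at most $0.6$ to $\mathcal I$ in absolute value.
\end{lemma}

\begin{proof}
The contribution is at most $\int_{2.5}^{y_1}y^2|\chi|\dd y$. Put $(N_0,\omega)=(25,\,0.06)$ in Cases I and II, and
$(N_0,\omega)=(65,\,1/8)$ in Cases III and IV. By Lemma~\ref{lem:cases}, $N\ge N_0$ and $At^2\le\min(\omega y^2,8.1)$ on this range.
Since $N\log(1+y^2/N)$ increases with $N$, Lemma~\ref{lem:mod}(a) gives
\[
  y^6|\chi|\le y^6\Bigl(1+\frac{y^2}{N_0}\Bigr)^{-\mu}\qquad\text{whenever}\quad
  \mu\le\frac{N_0}2\Bigl(1-\frac{\min(\omega y^2,8.1)}{24}\Bigr)^2 .
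\]
For fixed $\mu>3$ this majorant increases up to $y^2=3N_0/(\mu-3)$ and then decreases. Table~\ref{tab:mid} lists intervals, an
admissible $\mu$ for each, and the resulting bound $y^6|\chi|\le\Gamma$ on the part of the interval with $y\le y_1$. In the first row the
maximum is at the critical point. In the other rows it is at the left endpoint.

\begin{table}[ht]
\caption{Bounds on the intermediate arc.}\label{tab:mid}
\begin{tabular}{@{}ccc@{\qquad\qquad}ccc@{}}
\toprule
\multicolumn{3}{@{}l}{Cases I, II}&\multicolumn{3}{l}{Cases III, IV}\\
$y$&$\mu$&$\Gamma$&$y$&$\mu$&$\Gamma$\\
\midrule
$[2.5,4.5]$&$11.2$&$24$&$[2.5,4]$&$27$&$23$\\
$[4.5,7]$&$9.6$&$28$&$[4,5.5]$&$23$&$26$\\
$[7,10]$&$7$&$60$&$[5.5,7]$&$18$&$29$\\
$[10,\infty)$&$5.4$&$169$&$[7,\infty)$&$14$&$46$\\
\bottomrule
\end{tabular}
\end{table}

An interval $[a,b]$ contributes at most $\Gamma(a^{-3}-b^{-3})/3$. The two totals are less than $0.595$ and $0.53$.
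\end{proof}

\subsection{The minor arcs}
\begin{lemma}
The range $\varphi_1\le\varphi\le\pi$ contributes at most $0.2$ to $\mathcal I$ in absolute value.
\end{lemma}

\begin{proof}
Here $\frac12\le s\le s_1:=1/(2\sin(\varphi_1/2))$. As $\varphi_1<0.19$, we have $1/\varphi_1\le s_1\le1/\varphi_1+0.01$. Hence
\begin{equation}\label{eq:s1}
  \theta(s_1+\tfrac12)\le
  \begin{cases}0.231\,\nu&\text{in Case I,}\\ 0.542&\text{in Case II,}\\ 1.021&\text{in Cases III and IV.}\end{cases}
\end{equation}
In particular $s_1\le K$, so Lemma~\ref{lem:mod}(b) applies.

\emph{Step 1: reduction to the endpoints.} Let $h(s)=4\log s+\Lambda(s)$ and $u=\theta(s+\frac12)$. Then $2sh'(s)=8-sL(u)$.
For $u\le0.7$ we have $(uL(u))'=L(u)-u/\sinh u>0$, so $sL(u)$ increases with $s$. For $0.7\le u\le1.021$ we have $s>16$ and
$L(u)>0.67$, so $h'(s)<0$. Thus $h'$ never passes from negative to positive, and the minimum of $h$ on $[\frac12,s_1]$ is at an endpoint.
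It follows that
\[
  |\chi|\le s^4\max\bigl(16e^{-\Lambda(1/2)},\ \varphi_1^4\,e^{-\Lambda(s_1)}\bigr).
\]
The weight in $\mathcal I$ is $s^{-2}$, and $\int_{\varphi_1}^\pi s^2\dd\varphi=\frac12\cot(\varphi_1/2)\le1/\varphi_1$. So the
contribution is at most $\max(R_0/y_1,R_1)$, where
\[
  R_0:=16B^2e^{-\Lambda(1/2)},\qquad R_1:=y_1^3\,e^{-\Lambda(s_1)} .
\]
As $y_1\ge8$, it suffices to prove $R_0\le1.3$ and $R_1\le0.2$.

\emph{Step 2: Case I.} We use $N\le K$ and $L(u)\ge\log(2/u)$. First,
\[
  R_0\le16K^2\theta^{-4}\exp\Bigl(-\frac12\int_1^{K+1}\log\frac2{\theta r}\dd r\Bigr).
\]
For fixed $\theta$, the right side decreases in $K$ as long as $K\ge26$ and $(K+1)\theta\le1.23$. For $K=26$ it increases with $\theta$,
and at $\theta=0.03$ it is less than $e^{23.32-23.10}<1.3$. Second, $\int_{0.231}^1\log(1/r)\dd r>0.43$, so~\eqref{eq:s1} gives
\[
  R_1\le K^{3/2}\Bigl(\frac{4.75}\nu\Bigr)^3\exp\Bigl(-\frac K2\Bigl(0.769\log\frac2\nu+0.43\Bigr)\Bigr).
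\]
This increases with $\nu$ and decreases with $K$. At $(K,\nu)=(26,1.2)$ it is less than $0.19$.

\emph{Step 3: Cases II--IV.} Let $T(u)=\int_u^\infty L=2\sum_{l\text{ odd}}e^{-lu}/l^2$. The series gives
\[
  T(0.542)>1.213,\quad T(1.021)>0.731,\quad T(1.2)<0.609,\quad T(2.5)<0.165,\quad T(6)<0.005 .
\]
Also $T(0.041)>2.26$, because $T(0)=\pi^2/4$ and $L(u)\le\log(2/u)+u^2/12$. Now
$2\theta\Lambda(s)\ge T(\theta(s+\frac12))-T(\nu)$ and $N\le G(\nu)/\theta$. Hence
\[
  R_0\le174\,\theta^{-6}\exp\Bigl(-\frac{2.26-T(\nu)}{2\theta}\Bigr),
\]
and in Cases II, III and IV respectively $R_1$ is at most
\[
  1.9^3\Bigl(\frac{2.14}\theta\Bigr)^{3/2}e^{-0.302/\theta},\qquad
  \Bigl(\frac{3.29}\theta\Bigr)^{3/2}e^{-0.283/\theta},\qquad
  \Bigl(\frac{3.29}\theta\Bigr)^{3/2}e^{-0.363/\theta}.
\]
All these bounds increase with $\theta$ on $(0,0.041]$. At the values of $\theta$ in Table~\ref{tab:cases} they give $R_0<0.3$ in each
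case, and $R_1<0.18$, $0.16$ and $0.11$ respectively.
\end{proof}

%======================================================================
\section{The regions D and E}\label{sec:DE}
%======================================================================

\subsection{Small \texorpdfstring{$k$}{k}: the region D}
Let $\pi_r(\xi)=\xi_+^r/r!$ for $r\ge1$, and let $\pi_0$ be the indicator function of $(0,\infty)$. Put
\[
  \gamma_k:=\frac{k(k+1)(2k+1)}{144}+\frac{17}{12},
\]
so that $\gamma_3=2$, $\gamma_4=8/3$ and $\gamma_k=\gamma_{k-1}+k^2/24$. The shifted variable in the next lemma is the classical one from
Sylvester's theory of waves.

\begin{lemma}\label{lem:poly}
Let $M$ be an integer and $\xi=M+k(k+1)/4$. Then
\[
  k!\,f_k(M)\le\pi_{k-1}(\xi+\tfrac12)\quad(k\ge2),\qquad
  k!\,f_k(M)\ge\pi_{k-1}(\xi)-\gamma_k\pi_{k-3}(\xi)\quad(k\ge3).
\]
\end{lemma}

\begin{proof}
We use induction on $k$ and the identity $f_k(M)=\sum_{l\ge0}f_{k-1}(M-lk)$. Let $\Av\phi(\xi)$ be the mean of $\phi$ over
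$[\xi-k/2,\xi+k/2]$. By telescoping,
\begin{equation}\label{eq:tele}
  k\sum_{l\ge0}\Av\pi_r(\xi-lk)=\pi_{r+1}(\xi+k/2)\qquad\text{for all real }\xi .
\end{equation}
The upper bound for $k=2$ says $2f_2(M)\le(M+2)_+$, which is clear. For $k\ge3$ the function $\pi_{k-2}$ is convex, so
$\pi_{k-2}\le\Av\pi_{k-2}$, and~\eqref{eq:tele} gives the inductive step.

The lower bound for $k=3$ holds because $f_3(M)$ is the integer nearest to $(M+3)^2/12$ for $M\ge-2$, and squares are $0$, $1$, $4$ or $9$
modulo $12$. For $k=4$ the claim is $144f_4(M)\ge\xi^3-16\xi$ for $\xi=M+5>0$. This is trivial for $\xi\le4$. When $\xi-4$ is replaced
by $\xi$, the right side grows by $12(\xi-2)^2-48\le144f_3(M)$, so the claim follows from~\eqref{eq:rec}.

Let $k\ge5$, so that $\pi_{k-2}''=\pi_{k-4}$ is convex. By Taylor's formula,
\[
  \Av\pi_{k-2}(\xi)-\pi_{k-2}(\xi)=\int_0^{k/2}\frac{(k/2-u)^2}{2k}\bigl(\pi_{k-4}(\xi+u)+\pi_{k-4}(\xi-u)\bigr)\dd u .
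\]
The first factor decreases in $u$ and the second is nondecreasing. Chebyshev's integral inequality therefore bounds the integral by
$\frac{k^2}{24}\Av\pi_{k-4}(\xi)$. Since also $\pi_{k-4}\le\Av\pi_{k-4}$, we get
\[
  \pi_{k-2}-\gamma_{k-1}\pi_{k-4}\ge\Av\pi_{k-2}-\gamma_k\Av\pi_{k-4}.
\]
Now~\eqref{eq:tele} completes the induction.
\end{proof}

\begin{proposition}\label{prop:D}
Inequality~\eqref{eq:LC} holds for $n\ge2000$ and $2\le k\le24$.
\end{proposition}

\begin{proof}
For $k=2$ we have $a_2^2=\lfloor n/2\rfloor^2>(n+\frac12)^2/12\ge a_1a_3$. For $k\ge3$ put $\xi=n+k(k-3)/4\ge2000$. By
Lemma~\ref{lem:poly},
\[
  a_{k-1}\le\frac{(\xi-\frac{k-3}2)^{k-2}}{(k-1)!\,(k-2)!},\qquad a_{k+1}\le\frac{(\xi+\frac k2)^k}{(k+1)!\,k!},\qquad
  a_k\ge\frac{(1-\epsilon)\,\xi^{k-1}}{k!\,(k-1)!},
\]
where $\epsilon=\gamma_k(k-1)(k-2)/\xi^2<0.0261$. Using $1+u\le e^u$ we obtain
\[
  \frac{a_{k-1}a_{k+1}}{a_k^2}\le\frac{k-1}{k+1}\cdot\frac{e^{(5k-6)/(2\xi)}}{(1-\epsilon)^2}
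  \le\frac{23}{25}\cdot\frac{e^{0.0285}}{0.9739^2}<0.999 .\qedhere
\]
\end{proof}

\subsection{Large \texorpdfstring{$k$}{k}: the region E}
\begin{lemma}\label{lem:E}
Let $m\ge1$ and $k\ge m+2$. Then $a_k^2-a_{k-1}a_{k+1}$ is negative for odd $m\le25$, and positive otherwise.
\end{lemma}

\begin{proof}
Since $f_j(M)=p(M)$ for $j\ge M$, the quantity equals $p(m)^2-p(m-1)p(m+1)$. This is positive for $m\ge26$ by~\cite{Nic78,DP15}. For
$m=1,3,\dots,25$ its values are the negatives of
\[
  1,\ 1,\ 6,\ 17,\ 24,\ 98,\ 194,\ 209,\ 726,\ 1295,\ 990,\ 3125,\ 2936,
\]
and for $m=2,4,\dots,24$ they are
\[
  1,\ 4,\ 16,\ 34,\ 84,\ 273,\ 449,\ 1089,\ 2695,\ 5049,\ 10044,\ 23335 .\qedhere
\]
\end{proof}

%======================================================================
\section{Proof of the Main Theorem}\label{sec:assembly}
%======================================================================

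Let $n\ge2000$. Proposition~\ref{prop:D} gives~\eqref{eq:LC} on $D$, and Proposition~\ref{prop:red} with Theorem~\ref{thm:A} gives it
on $C$. In both regions $m\ge1000$. Every other $k$ lies in $E$, where Lemma~\ref{lem:E} applies. \qed

\medskip
In particular $a_{k+1}/a_k$ is strictly decreasing for $1\le k\le n-26$. For $k\ge n/2$ this ratio is $p(m-1)/p(m)\le1$. So the row is
unimodal.

%======================================================================
\section{The higher Tur\'an inequalities}\label{sec:turan}
%======================================================================

We now prove Theorem~\ref{thm:turan}. The degree $d\ge3$ is fixed.

\subsection{The limit polynomials}
The $P_d$ are classically known as actuarial polynomials. Their generating function gives $P_d'=dP_{d-1}$ and
\begin{equation}\label{eq:Prec}
  P_d(Y)=YP_{d-1}(Y)-wP_{d-1}(Y+1),\qquad \partial_wP_d(Y)=P_d(Y)-P_d(Y+1).
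\end{equation}

\begin{lemma}\label{lem:P}
There is a number $w_d\ge1/4$ such that, for $w>0$, the polynomial $P_d(\,\cdot\,;w)$ is hyperbolic exactly when $w\ge w_d$. Its zeros are
simple when $w>w_d$. Moreover $w_3=1/4$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of $w>0$ for which $P_d$ is hyperbolic. The cubic $P_3(Y+w;w)=Y^3-3wY-w$ is hyperbolic exactly when
$w\ge1/4$. Differentiation preserves hyperbolicity, so $\mathcal H$ is a closed subset of $[1/4,\infty)$. It is nonempty because
$w^{-d/2}P_d(w+Y\sqrt w;w)\to\He_d(Y)$ as $w\to\infty$. Fix $w\in\mathcal H$.

\emph{The zeros of $P_{d-1}$ are simple.} A multiple zero $\xi$ of the derivative of a hyperbolic polynomial is a zero of the polynomial
itself, of order at least $3$. By~\eqref{eq:Prec}, $\xi+1$ would then also be a multiple zero of $P_{d-1}$. Iterating would give
infinitely many zeros.

\emph{They are at least $1$ apart.} Call them $\xi_1<\dots<\xi_{d-1}$. The critical values $P_d(\xi_j)=-wP_{d-1}(\xi_j+1)$ alternate weakly
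in sign. So $P_{d-1}$ has at least $d-1-j$ zeros in $[\xi_j+1,\xi_{d-1}+1]$. It has exactly $d-1-j$ zeros greater than $\xi_j$. Hence
$\xi_{j+1}\ge\xi_j+1$.

\emph{Double zeros of $P_d$.} Suppose $P_d(\xi_j)=0$. Then $P_{d-1}(\xi_j+1)=0$, so $\xi_{j+1}=\xi_j+1$. Thus $P_d$ is strictly monotone
on $[\xi_j,\xi_j+1]$, and $\partial_wP_d(\xi_j)=-P_d(\xi_j+1)$ is nonzero, with sign opposite to that of $P_d''(\xi_j)$. The double zero
therefore splits into two real zeros when $w$ increases slightly, and into two nonreal zeros when $w$ decreases slightly.

So the closed set $\mathcal H$ contains a right neighbourhood of each of its points, and is a ray $[w_d,\infty)$. A double zero can occur
only at its endpoint.
\end{proof}

The local maxima of $\He_d$ are positive and its local minima are negative. Hence $\He_d-\Omega$ has $d$ simple real zeros for
$0\le\Omega<h_d$. For $\Omega>h_d$ it has a negative local maximum, so it is not hyperbolic.

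\subsection{Rescaled Jensen polynomials}
In this subsection and the next, limits are taken along a sequence of pairs $(n,k)$ with $k\to\infty$ and $m\to\infty$. We now take $J=k$
and define $\theta$ by $\E X=m$. Then $\theta\to0$ by~\eqref{eq:mean}. Put $I=\min(k,\lfloor1/\theta\rfloor)$. Then $I\to\infty$, and
eventually $0.9I\le N\le4I$. Write
\[
  \langle\Psi\rangle:=\int_{-\pi}^\pi\chi\Psi\dd\varphi\Big/\int_{-\pi}^\pi\chi\dd\varphi .
\]

\begin{lemma}\label{lem:gauss}
Suppose that $|\Psi|$ is bounded by a fixed polynomial in $|y|$, and that $\Psi\to\Psi_\infty(y)$ for each fixed $y$. Then
$\langle\Psi\rangle\to(2\pi)^{-1/2}\int_{\mathbb R}\Psi_\infty(y)e^{-y^2/2}\dd y$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:NA} and~\ref{lem:psi}, $\chi\to e^{-y^2/2}$ for fixed $y$. By dominated convergence it suffices to show, for each
$l\ge0$, that $|y|^l|\chi|$ is eventually uniformly bounded on $|\varphi|\le\pi$.

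If $|\varphi|\le\pi/I$, each of the first $I$ terms of~\eqref{eq:mod} is at least $\log(1+t^2/3)$. So
$|\chi|\le(1+y^2/(12I))^{-I/2}$, and this bound decreases as $I$ grows. If $\pi/I\le|\varphi|\le\pi$, then $|s|\le I/2$, and
Lemma~\ref{lem:mod}(b) gives $|\chi|\le(I\theta/2)^{(I-1)/4}$. Here $|y|\le2\pi I^{3/2}/(I\theta)$ and $I\theta\le1$, so $|y|^l|\chi|\to0$
uniformly.
\end{proof}

With $z=xe^{\ii\varphi}$, put $H_j:=\lambda z/(1-z^{K+j})$ for $j\ge0$. Define
\[
  e_1:=H_0-1,\qquad e_r:=\Delta^{r-1}H_0\quad(r\ge2),
\]
where the differences are taken in $j$. Let $b_j:=\lambda^ja_{k+j}/a_k$ and
\[
  Q(Y):=\sum_{j=0}^d\binom djb_j(Y-1)^{d-j}=\sum_{r=0}^d\binom dr(\Delta^rb_0)\,Y^{d-r}.
\]
This monic polynomial arises from $\mathcal J^d_{n,k}$ by the substitution $Z=\lambda/(Y-1)$. So one is hyperbolic exactly when the other
is.

\begin{proposition}\label{prop:limit}
Let $\delta\to0^+$. Suppose that $|e_r|/\delta^r$ is bounded by a fixed polynomial in $|y|$ for $1\le r\le d$. Suppose also that, for fixed
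$y$, $e_1/\delta\to\ii\alpha y$ and $e_r/\delta^r\to\epsilon_r$ for $2\le r\le d$, where $\alpha$ and the $\epsilon_r$ are real constants.
Then
\[
  \delta^{-d}Q(\delta Y)\to d!\,[\tau^d]\exp\Bigl(Y\tau-\frac{\alpha^2\tau^2}2+\sum_{r=2}^d\frac{\epsilon_r\tau^r}{r!}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\Pi_j=H_0\cdots H_{j-1}$, with $\Pi_0=1$. Since $a_{k+j}=[z^m]z^jF_{k+j}$, Cauchy's formula gives $b_j=\langle\Pi_j\rangle$. Apply the
discrete Leibniz rule to $\Delta\Pi_j=(H_j-1)\Pi_j$. This gives
\[
  \Delta^{r+1}\Pi_0=\sum_{l=0}^r\binom rle_{l+1}\,(1+\Delta)^l\Delta^{r-l}\Pi_0 .
\]
Give $e_l$ the weight $l$. By induction, $\Delta^r\Pi_0$ is a fixed polynomial in $e_1,\dots,e_r$ whose monomials all have weight at least
$r$. The parts of lowest weight satisfy the same recursion without the factor $(1+\Delta)^l$. Hence the part of weight $r$ is
$r!\,[\tau^r]\exp(\sum_le_l\tau^l/l!)$.

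After division by $\delta^r$, the monomials of higher weight tend to zero. Now apply Lemma~\ref{lem:gauss}, noting that the Gaussian mean of
$e^{\ii\alpha y\tau}$ is $e^{-\alpha^2\tau^2/2}$.
\end{proof}

\subsection{The four regimes}
Put
\[
  c:=1+\frac{Kq}{1-q},\qquad \sigma:=\frac c{\sqrt B},\qquad \eta:=\frac\theta{1-q},\qquad w:=\frac q\eta,\qquad
  \Omega:=w\Bigl(\frac\theta\sigma\Bigr)^d=\frac{wN^{d/2}}{c^d}.
\]
Since $c\theta\le1+\theta$ and $\eta\le\theta+1/K$, the quantities $\sigma$, $\eta$ and $w\eta^2$ tend to $0$. We shall compare $w$ and
$\Omega$ with
\begin{equation}\label{eq:tilde}
  \tilde w:=\beta e^{-k/\beta}=w_d\,e^{(k_d^--k)/\beta},\qquad
  \tilde\Omega:=\tilde w\,(\pi^2\beta/3)^{d/2}=h_d\,e^{(k_d^+-k)/\beta}.
\end{equation}
After passing to a subsequence, we may assume that $\tilde w$ and $\tilde\Omega$ have limits $w_*$ and $\Omega_*$ in $[0,\infty]$, and that
one of the following holds:
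\begin{enumerate}
\item[(a)] $\nu$ is bounded;
\item[(b)] $\nu\to\infty$ and $k\le\beta\log^2\beta$;
\item[(c)] $\nu\to\infty$ and $k>\beta\log^2\beta$.
\end{enumerate}

\begin{lemma}\label{lem:par}
In cases (a) and (b), $\nu=o(\sqrt N)$. In case (a), $w_*=\infty$. In case (c), $w_*=\Omega_*=0$ and $K^2q\to0$. In all cases $w\to w_*$. If
$w_*<\infty$ then $\sigma=o(\theta)$ and $\eta\sim\theta$. If $w_*=0$ then $\Omega\to\Omega_*$.
\end{lemma}

\begin{proof}
In case (a), $w=Ke^{-\nu}(1-e^{-\nu})/\nu\to\infty$. Each term of~\eqref{eq:mean} is at least $K/(e^\nu-1)$, so $k^2=O(m)$. Thus
$k=O(\beta)$ and $\tilde w\to\infty$.

Suppose now that $\nu\to\infty$. Then $\eta\sim\theta$, and comparing sums with integrals gives
\[
  \theta^2m=\zeta_2+O(\theta+\nu e^{-\nu}),\qquad N\sim\frac{\pi^2}{3\theta}.
\]
Recall that $m\le n=\zeta_2\beta^2$. In case (c) it follows that $1/\theta\le(1+o(1))\beta$ and $\nu\ge(1+o(1))\log^2\beta$. So $K^2q$, $w$,
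$\Omega$, $\tilde w$ and $\tilde\Omega$ tend to $0$. Also $c\to1$, so $\sigma/\theta=c/\sqrt N\to0$.

In case (b), $\beta\theta=1+O(\nu e^{-\nu}+\beta^{-1}\log^2\beta)$. Hence $\nu=O(\log^2\beta)$ and $\nu=k/\beta+o(1)$. This gives
\[
  w\sim\tilde w,\qquad \Omega\sim\tilde\Omega/c^d,\qquad c=1+O(w\log^2\beta).
\]
If $w$ is bounded, then $\sigma/\theta=c/\sqrt N\to0$. Let $w_*=0$. Along the terms with $w\le\log^{-3}\beta$ we have $c\to1$, so
$\Omega\sim\tilde\Omega$. Along the other terms both $\Omega$ and $\tilde\Omega$ tend to infinity.
\end{proof}

\begin{lemma}\label{lem:e}
Eventually $|e_1|\le\sigma|y|$, and $|e_r|\le(r-1)!\,w\eta^r(1+|y|)^{r-1}$ for $r\ge2$. For fixed $y$:
\begin{itemize}
\item $e_1/\sigma\to\ii y$ in all cases;
\item $e_2\sim-w\eta^2$ in cases (a) and (b);
\item $e_r\sim-w(-\theta)^r$ for every $r\ge2$ in case (b).
\end{itemize}
\end{lemma}

\begin{proof}
The function $H_0=(1-q)\sum_{l\ge0}q^le^{\ii(1+lK)\varphi}$ is the characteristic function of a positive random variable with mean $c$ and
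variance $K^2q/(1-q)^2$. Hence $|e_1|\le c|\varphi|=\sigma|y|$, and
\[
  \Bigl|\frac{e_1}\sigma-\ii y\Bigr|\le\frac{y^2}2\Bigl(\sigma+\frac{K^2q}{(1-q)^2c\sqrt B}\Bigr).
\]
The last fraction tends to $0$ in case (c), since $K^2q\to0$. In the other cases use $c\ge Kq/(1-q)$ to bound it by
$\nu/((1-q)\sqrt N)\le(1+\nu)/\sqrt N\to0$.

For $r\ge2$,
\[
  e_r=e^{\ii\varphi}(1-q)\sum_{l\ge1}z^{lK}(z^l-1)^{r-1}.
\]
The stated bound follows from $|z^l-1|\le l\theta(1+|t|)$, from $|t|\le|y|$, and from
$\sum_ll^{r-1}q^l\le(r-1)!\,q/(1-q)^r$.

In cases (a) and (b), $z=e^{-\theta(1-\ii t)}$ with $t\to0$ and $\nu t\to0$. So $z-1\sim-\theta$ and $z^K\sim q$, and both $1-z^K$ and
$1-z^{K+1}$ are asymptotic to $1-q$. Therefore
\[
  e_2=\frac{e^{\ii\varphi}(1-q)z^K(z-1)}{(1-z^K)(1-z^{K+1})}\sim-q\eta=-w\eta^2 .
\]
In case (b) we also have $q\to0$. The term $l=1$ then dominates the series, and $e_r\sim q(-\theta)^{r-1}\sim-w(-\theta)^r$.
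\end{proof}

\begin{proposition}\label{prop:regimes}
With $\delta$ as in Table~\ref{tab:limits}, $\delta^{-d}Q(\delta Y)$ tends to the polynomial shown there.
\end{proposition}

\begin{table}[ht]
\caption{Limits of the rescaled Jensen polynomials.}\label{tab:limits}
\begin{tabular}{@{}lll@{}}
\toprule
Regime & $\delta$ & Limit\\
\midrule
$w_*=\infty$ & $(\sigma^2+w\eta^2)^{1/2}$ & $\He_d(Y)$\\
$0<w_*<\infty$ & $\theta$ & $(-1)^dP_d(w_*-Y;w_*)$\\
$w_*=0$, $\Omega_*=\infty$ & $\theta w^{1/d}$ & $Y^d-(-1)^d$\\
$w_*=0$, $\Omega_*<\infty$ & $\sigma$ & $(-1)^d(\He_d(-Y)-\Omega_*)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:limit} using Lemmas~\ref{lem:par} and~\ref{lem:e}. Implied constants may grow
polynomially in $|y|$.

In the first regime we may assume that $\sigma/\delta\to\alpha\in[0,1]$. Then $\epsilon_2=\alpha^2-1$, and
$e_r/\delta^r=O(w^{1-r/2})\to0$ for $r\ge3$. The limit is $\He_d$ whatever $\alpha$ is.

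In the second regime we are in case (b). Here $\alpha=0$ and $\epsilon_r=-(-1)^rw_*$, and these are the Taylor coefficients of
$-w_*(e^{-\tau}-1+\tau)$.

In the third regime we are again in case (b). Now $\sigma/\delta=\Omega^{-1/d}\to0$ and $e_r/\delta^r=O(w^{1-r/d})$. So $\alpha=0$,
$\epsilon_r=0$ for $r<d$, and $\epsilon_d=-(-1)^d$.

In the fourth regime $\alpha=1$ and $e_r/\delta^r=O(\Omega\,(\sigma/\theta)^{d-r})$. So $\epsilon_r=0$ for $r<d$, and
$\epsilon_d=-(-1)^d\Omega_*$. In case (c) the last statement needs only the upper bound, since $\Omega_*=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:turan}}
Suppose that (i) or (ii) fails along a sequence of pairs with $n\to\infty$. After passing to a subsequence, either $m$ is constant, or $k$
is constant, or both tend to infinity.

\emph{Constant $m$.} We are eventually in the range of (i), and $\mathcal J^d_{n,k}(Z)=\sum_j\binom djp(m-j)Z^j$. This is hyperbolic
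because $m\ge M_d$.

\emph{Constant $k$.} We are again in the range of (i). For fixed $j$ we have $p(n,j)\sim n^{j-1}/(j!\,(j-1)!)$; this is clear for $j\le2$
and otherwise follows from Lemma~\ref{lem:poly}. Hence
\begin{equation}\label{eq:bessel}
  n^{1-k}\mathcal J^d_{n,k}(Z/n)\to\sum_{j=0}^d\binom dj\frac{Z^j}{(k+j-1)!\,(k+j)!}.
\end{equation}
The polynomial $\sum_j\binom djZ^j/(k+j-1)!$ is a multiple of the Laguerre polynomial $L_d^{(k-1)}(-Z)$, so it has $d$ simple real zeros.
By a theorem of Laguerre (see~\cite{CC04}), the linear map $Z^j\mapsto Z^j/(k+j)!$ preserves hyperbolicity. This map is invertible on
polynomials of degree at most $d$, hence open. So the limit in~\eqref{eq:bessel} is an interior point of the set of hyperbolic polynomials,
and $\mathcal J^d_{n,k}$ is eventually hyperbolic.

\emph{Both $k$ and $m$ tend to infinity.} We use~\eqref{eq:tilde}, Proposition~\ref{prop:regimes} and Lemma~\ref{lem:P}.
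\begin{itemize}
\item If $k\le k_d^--\varepsilon\beta$, then $w_*>w_d$. The limit polynomial has $d$ simple real zeros.
\item If $k\ge k_d^++\varepsilon\beta$, then $w_*=0$ and $\Omega_*<h_d$. Again the limit has $d$ simple real zeros.
\item If $k_d^-+\varepsilon\beta\le k\le k_d^+-\varepsilon\beta$, then $w_*<w_d$ and $\Omega_*>h_d$. We are in one of the last three rows of
  Table~\ref{tab:limits}, and in each of them the limit has a nonreal zero.
\end{itemize}
Having $d$ simple real zeros and having a nonreal zero are both open conditions. So the assertion holds far enough along the subsequence,
which is a contradiction. \qed

%======================================================================
\section{The range \texorpdfstring{$n<2000$}{n < 2000}}\label{sec:open}
%======================================================================

We expect~\eqref{eq:LC} to hold for every $n$ whenever $2\le k\le n-26$. We have not proved this for $n<2000$. By the Main Theorem and
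Lemma~\ref{lem:E}, the only pairs left are those with $n<2000$, $m\ge26$ and $2\le k\le m+1$. They amount to fewer than $10^6$ comparisons of
integers generated by~\eqref{eq:rec}, and we have not carried out that computation. The threshold for $n$ in Theorem~\ref{thm:turan} is not
made explicit.

\end{document}
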